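# A short proof of the spectral criterion for pseudo-Hermiticity, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostafazadeh's theorem says that a Hamiltonian with discrete spectrum and a complete biorthonormal eigensystem is pseudo-Hermitian if and only if complex-conjugate eigenvalues have equal multiplicities. We give a short proof that covers degenerate eigenvalues, infinite dimension and unbounded Hamiltonians. It consists of a dimension count, two identities on basis vectors and one closure argument. We also show that it applies to every biorthonormal system on which the theorem holds for all choices of eigenvalues.

## 1. Statement

Let $H$ be a closed, densely defined operator in a separable complex Hilbert space $\mathcal H$. Inner products are linear in the second argument.

Following [1], $H$ is **pseudo-Hermitian** if $H^\dagger=\eta H\eta^{-1}$ for some Hermitian linear automorphism $\eta$ of $\mathcal H$. The equation includes equality of domains. By the closed graph theorem, $\eta$ and $\eta^{-1}$ are automatically bounded.

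A **complete biorthonormal system** is a family $(\psi_i,\phi_i)$ with $\langle\phi_i,\psi_j\rangle=\delta_{ij}$ whose finite linear spans
$$V=\operatorname{span}\{\psi_i\},\qquad W=\operatorname{span}\{\phi_i\}$$
are both dense. It is an **eigensystem** of $H$ if
$$H\psi_i=E_i\psi_i,\qquad H^\dagger\phi_i=\bar E_i\phi_i .$$
Let $d(E)\in\{0,1,\dots,\infty\}$ be the multiplicity of $E$, that is, the number of indices with $E_i=E$. We name those indices $(E,a)$, where $a$ runs over the positive integers with $a\le d(E)$.

The family $(\psi_i)$ is a **Riesz basis** if $\psi_i=Se_i$ for an orthonormal basis $(e_i)$ and a bounded, boundedly invertible $S$. Every basis of a finite-dimensional space is one. For a Riesz basis, biorthonormality gives $\phi_i=(S^{-1})^\dagger e_i$. Hence $(\phi_i)$ is also a Riesz basis. Expanding $S^{-1}x$ and $S^\dagger x$ in $(e_i)$ gives
$$x=\sum_i\langle\phi_i,x\rangle\psi_i=\sum_i\langle\psi_i,x\rangle\phi_i\qquad(x\in\mathcal H).\tag{1}$$

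**Theorem 1.** *Suppose that $H$ has a complete biorthonormal eigensystem. Then the following are equivalent:*

- **(a)** *$d(E)=d(\bar E)$ for every $E\in\mathbb C$.*
- **(b)** *There is an injective symmetric operator $\eta:V\to D(H^\dagger)$ with $\eta H=H^\dagger\eta$ on $V$.*

*Both follow from*

- **(c)** *$H$ is pseudo-Hermitian.*

*If $(\psi_i)$ is a Riesz basis, all three are equivalent.*

The theorem of [1] is (a) ⇔ (c). Its two alternatives, a real spectrum or conjugate pairs of equal multiplicity, together amount to (a). Its assumption of discrete spectrum implies that $H$ is closed and that the spectrum consists of eigenvalues. We do not otherwise need it.

In [1], completeness is expressed by (1), with no mode of convergence specified. The author later stated that the hypothesis means precisely that the eigenvectors form a Riesz basis [4, §4]. So Theorem 1 contains the intended theorem in full. Section 4 settles the weaker readings of completeness.

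## 2. Earlier proofs and what is new

The theorem is due to Mostafazadeh [1]. For matrices, related characterizations are older and do not require diagonalizability. See Carlson [8] and the Jordan-form proof of Zhang, Qin and Xiao [9].

The other treatments I know proceed as follows.

- The original proof [1] separates real, upper and lower eigenvalues. It writes formal series for $H$, $\eta$ and $\eta^{-1}$, and checks the relation between them.
- Solombrino [3], extending the real-spectrum argument of [2], introduces a change of basis $O$ and an involution $T$. He computes and compares formal series for $THT$ and $(OO^\dagger)H^\dagger(OO^\dagger)^{-1}$.
- Maeda, Nakamura and Takayanagi [7, Theorem E.2] give a compact version using one pairing of the indices, spectral expansions of $H$ and $H^\dagger$, and a choice of phases.
- Mostafazadeh's review [5, §3.3] works with a Riesz basis. It defines $\eta$ by a series and then verifies that it is everywhere defined, bounded, invertible and Hermitian.
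- Bagarello, Inoue and Trapani [6, Propositions 2.1–2.3] treat unbounded operators with a Riesz eigenbasis. They compute domains and adjoints by weighted $\ell^2$ estimates, and deduce the intertwining relation needed for real spectrum.

**The simplification.** We prove the equivalence on finite linear combinations, where nothing has to converge, and then take the closure of a graph. This removes the series for $\eta$ and $\eta^{-1}$, the products of series, the choice of phases, and the computation of $D(H)$ and $D(H^\dagger)$. No result from the papers above is used.

The operator $\eta$ is the one found in [1], where relation (2) below appears as a normal form. For simple eigenvalues, that relation is forced up to scalar factors. The necessity argument also follows the idea of [1]. For matrices, our proof is the familiar pairing argument written without coordinates, and I claim no substantial gain there. The gain is in the complete Hilbert-space theorem, with boundedness and domains included.

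**A sharpness theorem.** Theorem 2 shows that every complete biorthonormal system that cannot be rescaled to a Riesz basis carries a counterexample to (a) ⇒ (c). Difficulties in infinite dimension are well known [10–12], but I know of no earlier statement of this converse. It is not used in proving Theorem 1.

## 3. Proof of Theorem 1

**(c) ⇒ (b).** Restrict $\eta$ to $V$.

**(b) ⇒ (a).** If $H^\dagger u=Eu$, then $(\bar E_i-E)\langle\psi_i,u\rangle=0$ for all $i$. Since $V$ is dense, $u$ is determined by its inner products with the vectors $\psi_{\bar E,a}$. Hence $\dim\ker(H^\dagger-E)\le d(\bar E)$. But $\eta$ injects the span of the $\psi_{E,a}$ into this kernel, so $d(E)\le d(\bar E)$. Now exchange $E$ and $\bar E$.

**(a) ⇒ (b).** By (a), the map $i=(E,a)\mapsto\bar\imath=(\bar E,a)$ is an involution of the index set. Define a linear bijection $\eta:V\to W$ by
$$\eta\psi_i=\phi_{\bar\imath}.\tag{2}$$
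It is symmetric and intertwines $H$ with $H^\dagger$, because
$$\langle\eta\psi_i,\psi_j\rangle=\delta_{\bar\imath j}=\delta_{i\bar\jmath}=\langle\psi_i,\eta\psi_j\rangle,
\qquad H^\dagger\eta\psi_i=E_i\phi_{\bar\imath}=\eta H\psi_i .$$

**(a) ⇒ (c) for a Riesz basis.** The map (2) sends one Riesz basis onto another, so it extends to a bounded automorphism of $\mathcal H$. The extension is Hermitian by continuity. For $x\in D(H)$, applying (1) to $x$ and $Hx$ gives
$$(x,Hx)=\sum_i\langle\phi_i,x\rangle\,(\psi_i,H\psi_i).$$
Thus the closed operator $H$ is the closure of $H|_V$. In the same way, $H^\dagger$ is the closure of $H^\dagger|_W$. The homeomorphism $\eta\oplus\eta$ maps the graph of $H|_V$ onto that of $H^\dagger|_W$, so it maps the graph of $H$ onto that of $H^\dagger$. This says that $H^\dagger=\eta H\eta^{-1}$, with equal domains. ∎

## 4. The other readings of completeness

The proof of Theorem 1 is finished. This section shows that its Riesz basis hypothesis loses nothing.

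A **rescaling** replaces $(\psi_i,\phi_i)$ by $(t_i\psi_i,\phi_i/t_i)$ with $t_i>0$. It affects none of (a), (b) and (c). From now on $\mathcal H$ is infinite-dimensional and the indices are $n=1,2,\dots$.

A sequence $(v_n)$ is **Bessel** if $(c_n)\mapsto\sum c_nv_n$ defines a bounded map $\ell^2\to\mathcal H$. By taking adjoints and using the closed graph theorem, this is equivalent to $\sum|\langle v_n,x\rangle|^2<\infty$ for every $x$. The Bessel property is preserved by bounded operators, bounded scalar multipliers and finite unions. The following lemma is standard.

**Lemma.** *If both families of a complete biorthonormal system are Bessel, then $(\psi_n)$ is a Riesz basis.*

*Proof.* Let $S,T:\ell^2\to\mathcal H$ be the bounded maps with $Se_n=\psi_n$ and $Te_n=\phi_n$. Then $T^\dagger S=1$, so $S$ is bounded below. It also has dense range, so it is invertible. ∎

### Unconditional convergence is covered

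Suppose that both series in (1) converge regardless of order. The following classical argument, due to Orlicz, Köthe and Lorch (see [13]), reduces this case to Theorem 1.

Rescale so that $\|\psi_n\|=\|\phi_n\|$. This common norm is at least $1$, since $\langle\phi_n,\psi_n\rangle=1$. If a series $\sum v_n$ converges unconditionally, its finite signed sums $\sum\pm v_n$ are uniformly bounded. Averaging their squared norms over the signs gives $\sum\|v_n\|^2<\infty$. Applied to (1), this shows that both families are Bessel. By the Lemma, $(\psi_n)$ is a Riesz basis.

### Every other system carries a counterexample

**Theorem 2.** *Let $(\psi_n,\phi_n)$ be a complete biorthonormal system such that no rescaling of $(\psi_n)$ is a Riesz basis. Then it is the eigensystem of an operator $H$ with compact inverse whose eigenvalues are simple and occur in conjugate pairs, but which is not pseudo-Hermitian.*

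*Proof.* Rescale so that $\|\psi_n\|=1$, and write $\phi_n=p_nu_n$ with $p_n=\|\phi_n\|$. We construct $H$ for an arbitrary pairing $n\leftrightarrow n'$ of the positive integers with $n'\ne n$. We then choose the pairing.

*The operator.* Choose distinct nonreal numbers $E_n$ with $E_{n'}=\bar E_n$ and $|E_n|\ge2^np_n$. The series
$$R=\sum_nE_n^{-1}\,|\psi_n\rangle\langle\phi_n|$$
converges in operator norm, so $R$ is compact. We have $R\psi_n=E_n^{-1}\psi_n$ and $R^\dagger\phi_n=\bar E_n^{-1}\phi_n$. Thus $R$ and $R^\dagger$ have dense range, and therefore both are injective.

The operator $H=R^{-1}$ is closed and densely defined, with adjoint $(R^\dagger)^{-1}$. It has discrete spectrum and the given eigensystem. The dimension count of Section 3 gives $\ker(H^\dagger-E_n)=\mathbb Cu_{n'}$. The same count, with the two families exchanged, shows that the $E_n$ are simple and are the only eigenvalues of $H$.

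*Consequences of pseudo-Hermiticity.* Suppose that $H^\dagger=\eta H\eta^{-1}$ for a Hermitian automorphism $\eta$. Then $\eta\psi_n\in\ker(H^\dagger-E_n)$, so
$$\eta\psi_n=c_nu_{n'},\qquad \|\eta^{-1}\|^{-1}\le|c_n|\le\|\eta\|.\tag{3}$$
The identity $\langle\psi_{n'},\eta\psi_n\rangle=\langle\eta\psi_{n'},\psi_n\rangle$ becomes $c_n/p_{n'}=\bar c_{n'}/p_n$. Hence
$$\sup_n\,p_{n'}/p_n<\infty.\tag{4}$$

*Case 1: $(p_n)$ is unbounded.* Build the pairing inductively. Match the least unpaired $n$ with an unpaired $n'$ satisfying $p_{n'}>np_n$. For this pairing (4) fails, so $H$ is not pseudo-Hermitian.

*Case 2: $(p_n)$ is bounded.* The unit vectors $\psi_n$ tend weakly to zero, because each vector of the dense space $W$ is orthogonal to all but finitely many of them. Likewise $u_n\to0$ weakly. We can therefore choose even integers $k_1<k_2<\cdots$ inductively so that
$$|\langle\psi_{k_r},\psi_{k_s}\rangle|\le2^{-r-s},\qquad|\langle u_{k_r},u_{k_s}\rangle|\le2^{-r-s}\qquad(r\ne s).$$
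Put $K=\{k_1,k_2,\dots\}$. For finite sums,
$$\Big\|\sum_rb_r\psi_{k_r}\Big\|^2\le\sum_r|b_r|^2+\Big(\sum_r2^{-r}|b_r|\Big)^2\le\frac43\sum_r|b_r|^2 .$$
Thus $(\psi_n)_{n\in K}$ is Bessel. The same estimate applies to $(u_n)_{n\in K}$.

Choose the pairing to exchange $K$ with its complement, which is also infinite. If $H$ were pseudo-Hermitian, then for $n\notin K$ equation (3) would give
$$\psi_n=c_n\eta^{-1}u_{n'},\qquad u_n=c_{n'}^{-1}\eta\psi_{n'},\qquad n'\in K.$$
So $(\psi_n)_{n\notin K}$ and $(u_n)_{n\notin K}$ would be Bessel too. The full families $(\psi_n)$ and $(\phi_n)=(p_nu_n)$ would then be Bessel. By the Lemma, $(\psi_n)$ would be a Riesz basis, contrary to the hypothesis. ∎

The last step is related to an observation of Kamuda and Kużel [14, Proposition II.4]: a complete $J$-orthonormal sequence is a Riesz basis as soon as it is Bessel.

Every infinite-dimensional separable Hilbert space has a Schauder basis that is not unconditional (Babenko; see also Gelbaum [15]). The biorthogonal family of a Schauder basis of a Hilbert space is again a Schauder basis [13]. Such a system satisfies both expansions (1) in a fixed order, but cannot be rescaled to a Riesz basis. By Theorem 2, convergence in a fixed order is therefore not enough for the theorem of [1].

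The results for the different meanings of completeness are as follows.

| Meaning of "complete" | (a) ⇔ (b) | (c) ⇒ (a) | (a) ⇒ (c) |
|---|---|---|---|
| Riesz basis, including finite dimension | true | true | true |
| (1) converges unconditionally | true | true | true |
| (1) converges in a fixed order | true | true | false in general |
| Both spans are dense | true | true | false in general |
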